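# On Faster Flow Rounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a directed graph with $n$ vertices and $m$ edges, carrying a fractional flow whose net outflow at every vertex is an integer. The flow rounding problem is to round each edge value up or down without changing any net outflow. In the *costed* version the cost must not increase, and in the *unbiased* version every edge must keep its value in expectation. The best known bound for both versions is the $O(m\log(n^2/m))$ time of Kang and Payor. On sparse graphs, dynamic trees, bit scaling and random walks all spend a logarithmic factor per edge.

We give faster exact algorithms for inputs with $O(\log n)$-bit numbers. We treat the edges outside a maximum spanning tree as arcs on a line, and remove a constant fraction of their bits in each linear-time pass while the tree absorbs the error. This gives costed rounding in deterministic $O(m\log\log n)$ time and unbiased rounding in expected $O(m\log\log\log n)$ time. For every fixed $\epsilon>0$, we obtain the optimal $O(m)$ time for costed rounding when $m\ge n^{1+\epsilon}$, and for unbiased rounding when $m\ge n\log^{1+\epsilon}n$.

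## 1 Introduction

The integrality of network flows is one of the most used facts in combinatorial optimization. Every fractional flow with integer supplies is an average of integral flows, each obtained by rounding the edge values up or down. Algorithms often need to find such a rounding. Continuous methods for flows and matchings produce fractional solutions [14], and randomized rounding needs a random integral solution with prescribed marginals [15]. Unbiased flow rounding is also a step in recent algorithms for directed minimum cut [7] and cut hierarchies [2].

Three methods are in use. The first cancels cycles of fractional edges one at a time, and takes $O(m\log n)$ time with dynamic trees [16]. Kang and Payor [12] improved this to $O(m\log(n^2/m))$ for both costed and unbiased rounding. The second, due to Cohen [3], removes one bit from all values by an Euler partition and needs $\Theta(\log n)$ passes. The third finds augmenting paths by random walks [10, 14], and pays a logarithmic factor because the walks grow longer as the solution nears completion.

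Our algorithms exploit the room that large edge values leave for errors. The last $b$ bits of the values define only $2^b$ classes of edges. Treating each class separately removes these bits in linear total time, at the price of an error proportional to $2^b$. A maximum spanning tree can absorb this error whenever the values have at least $3b$ significant bits. Hence $O(\log\log n)$ passes leave every non-tree edge with a constant number of significant bits. The edges can still have very different magnitudes, and a second phase completes the rounding without scanning the whole graph at each magnitude.

### 1.1 Related Work, Problem Definition and Our Results

**Problem 1 (Flow rounding).** We are given a directed multigraph with $n$ non-isolated vertices and $m$ edges, and a vector $x$ on the edges with integer net outflow at every vertex. A *rounding* of $x$ is a vector $X$ with the same net outflows and with $X_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ for every edge $e$. In the costed version, given costs $c$, find a rounding with $c\cdot X\le c\cdot x$. In the unbiased version, find a random rounding with $\mathbb E[X]=x$.

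An $s$–$t$ flow of fractional value is covered by adding a return edge. We use a word RAM with $\Theta(\log n)$-bit words, and $m=n^{O(1)}$. The values $x_e$ are fractions with a common denominator. This denominator, the numerators and the costs are $O(\log n)$-bit integers. The algorithm of [12] also handles real inputs, whereas ours use the binary representation.

Linear time was known in special cases. Gabow and Kariv [9], and then Cole, Ost and Schirra [4] for all degrees, find a perfect matching of a regular bipartite graph in linear time. This rounds a flow whose values are all equal. Their idea of zeroing some equal-valued edges and doubling the others is used throughout this paper. Doerr [5] studied unbiased bit-by-bit rounding. Bhattacharya, Kiss, Sidford and Wajc [1] give fast rounding algorithms for fractional matchings that lose an $\epsilon$ fraction of the value. Our roundings are exact.

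We prove the following.

1. Costed rounding takes deterministic $O(m\log\log n)$ time (Theorem 1).
2. Unbiased rounding takes expected $O(m\log\log\log n)$ time (Theorem 2).
3. For fixed $\epsilon>0$, the first bound improves to $O(m)$ when $m\ge n^{1+\epsilon}$, and the second improves to $O(m)$ when $m\ge n\log^{1+\epsilon}n$ (Theorem 3).

In our model, these bounds improve on [12] for both versions whenever $m=o(n^2)$.

## 2 Preliminary: Spanning Tree Framework

We use three published results.

- A maximum spanning tree with word-size integer weights can be found in deterministic linear time [8].
- After linear preprocessing of a tree, lowest common ancestor queries take constant time [11].
- Given an $N\times N$ doubly stochastic matrix with $k$ nonzero entries, a perfect matching in its support can be found in expected $O(k+N\log^2N)$ time [10].

**Normalization.** Round loops individually, delete integral edges, and subtract $\lfloor x_e\rfloor$ from each remaining value. If $x_e>1/2$, reverse $e$, replace its value by $1-x_e$, and negate its cost. Net outflows remain integers, and now $0<x_e\le 1/2$.

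Make the graph connected by identifying one vertex from each component. This does not change the set of roundings, because the net outflows in a component sum to zero.

**Ranks and chords.** The *rank* of $e$ is the integer $r(e)\ge1$ with
$$2^{-r(e)}\le x_e<2^{1-r(e)}.$$
All ranks are $O(\log n)$. Let $T$ be a maximum spanning tree for the weights $x_e$, ignoring directions. The edges outside $T$ are *chords*. Both $T$ and the ranks stay fixed when the values later change.

Root $T$, and let $V_f$ be the set of vertices below a tree edge $f$. A chord *crosses* $f$ if it has exactly one end in $V_f$. By maximality of $T$,
$$r(e)\ge r(f)\quad\text{whenever the chord } e \text{ crosses } f. \tag{1}$$

Since the net outflow of $V_f$ is prescribed, $x_f$ equals a fixed integer plus a signed sum of the values of the chords crossing $f$. This has three consequences.

- Any change $\Delta$ of the chord values extends uniquely to a circulation, which can be computed in $O(m)$ time by subtree sums.
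- The cost of this circulation is $\sum_e\hat c_e\Delta_e$, where $\hat c_e$ is the cost of the fundamental cycle of the chord $e$. All $\hat c_e$ can be computed in $O(m)$ time from the signed costs of root paths.
- If all chord values are multiples of $2^{-i}$ for some $i\ge0$, so are all tree values.

**Discrepancy.** An *arc system* is a set of arcs together with a linear order of all their ends (tails and heads). Any set of chords becomes an arc system when we order the ends by the preorder numbers of their vertices, with ties broken in a fixed way. The ordered lists for all ranks can be built in $O(m)$ total time.

**Definition 1.** For a vector $\Delta$ on an arc system,
$$\operatorname{disc}(\Delta)=\max_{P}\ \Bigl|\sum_{a:\ \mathrm{tail}(a)\in P}\Delta_a-\sum_{a:\ \mathrm{head}(a)\in P}\Delta_a\Bigr|,$$
where $P$ ranges over the prefixes of the order.

Discrepancy is subadditive. The signed sum over any contiguous range of ends has absolute value at most $2\operatorname{disc}(\Delta)$. In particular, $|\Delta_a|\le2\operatorname{disc}(\Delta)$ for each arc.

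**Lemma 1.** Suppose that, for every $r$, the change on the chords of rank $r$ has discrepancy at most $2^{-r}/8$. Then the resulting circulation changes each edge $e$ by at most $2^{-r(e)}/2$.

*Proof.* For a chord this follows from the preceding remark. For a tree edge $f$, the ends lying in $V_f$ are contiguous. Thus the chords of rank $r$ contribute at most $2^{-r}/4$ to the change of $f$. By (1), ranks smaller than $r(f)$ contribute nothing. Summing over $r\ge r(f)$ gives the bound. ∎

**Definition 2.** A vector $x'$ with the prescribed net outflows is *prepared* if
$$\tfrac12\,2^{-r(e)}\le x'_e\le\min\bigl\{\tfrac34,\ \tfrac52\,2^{-r(e)}\bigr\} \tag{2}$$
for every edge, and the value of every chord $e$ is a multiple of $2^{-r(e)-20}$.

Any change allowed by Lemma 1 gives (2). Here we use that an edge of rank 1 has initial value exactly $1/2$.

**Moves.** A *move* constructs a vector $z$ and then adds either $z$ or $-z$. For costed rounding we choose a sign that does not increase the cost. For unbiased rounding we toss a fair coin. Unless stated otherwise, our bounds hold for every choice of signs.

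**Levels.** Both algorithms first compute a prepared vector. They then process the *levels* $i=H,H-1,\dots,1$, where $H=20+\max_e r(e)=O(\log n)$. At the start of level $i$, all values are multiples of $2^{-i}$. An edge is *odd* if its value is an odd multiple of $2^{-i}$. At level $i$, an edge of rank $r$ is

- *dormant* if $i>r+20$;
- *young* if $r-2<i\le r+20$;
- *old* if $i\le r-2$.

Each edge is young for at most 22 levels.

**Observation 1.** Suppose an edge of rank $r$ has value in $[0,\min\{1,4\cdot2^{-r}\}]$ at the start of level $r+20$. Suppose that at each level $i$ from then on it changes by $\pm2^{-i}$ if it is odd, and does not change otherwise. Then its value stays in $[0,1]$. At the start of a level $i$ at which it is old, its value is $0$ or $2^{-i}$.

Indeed, $0$ and $1$ are even multiples of $2^{-i}$ at every level, and so is $4\cdot 2^{-r}$ while the edge is young. The value therefore never passes these bounds. At level $r-2$ the last bound equals $2^{-i}$, and from then on a nonzero value either doubles or becomes zero.

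## 3 Deterministic Costed Rounding

In this section we prove the following theorem.

**Theorem 1.** Costed flow rounding can be solved deterministically in $O(m\log\log n)$ time.

Section 3.1 shows how to remove many bits in one pass. Section 3.2 repeats this to obtain a prepared vector, and Section 3.3 rounds that vector.

### 3.1 Breaking Down into Residue Classes

**Lemma 2.** For an arc system with $k$ arcs, we can find in $O(k)$ time a vector $s$ of signs $\pm1$ such that $\operatorname{disc}(s)\le2$ and each sign occurs at least $(k-1)/4$ times.

*Proof.* Divide the arcs into two halves, each with at least $(k-1)/2$ arcs. In each half, pair the first end with the second, the third with the fourth, and so on. The arcs and pairs form disjoint cycles. Traverse each cycle, and give an arc the sign $+1$ if it is traversed from tail to head and $-1$ otherwise. The two ends in each pair make opposite contributions to a prefix sum. Hence each half has discrepancy at most 1.

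Negate the signs of the first half, if necessary, so that at least half of them are positive. Do the same to make at least half of the signs in the second half negative. ∎

**Lemma 3.** Let $y$ be a vector on an arc system with $k$ arcs, whose entries are multiples of $2^{-b}$. In $O(k+2^b)$ time, a sequence of moves makes $y$ integral. The total change has discrepancy at most $2^b$.

*Proof.* Classify the non-integral arcs by their fractional part $\phi$. Process the fewer than $2^b$ classes in decreasing order of the denominator of $\phi$ in lowest terms.

For a class with $k_\phi$ arcs, take $s$ from Lemma 2 and make the move
$$z=\min\{\phi,1-\phi\}\cdot s.$$
Its discrepancy is at most 1. Each arc of the class either becomes integral or gets the fractional part $2\phi\bmod1$, whose class is processed later. For either sign of the move, at least $(k_\phi-1)/4$ arcs become integral. Therefore $\sum_\phi k_\phi\le4k+2^b$.

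One scan produces the initial ordered list of ends for every class. A class $\phi$ receives further arcs only from the classes $\phi/2$ and $(\phi+1)/2$. Its ordered list is thus obtained by merging three lists, in $O(k_\phi+1)$ time. ∎

### 3.2 Bootstrapping the Precision

**Lemma 4.** A prepared vector of cost at most $c\cdot x$ can be computed in $O(m\log\log n)$ time.

*Proof.* Treat each rank $r$ separately. Suppose it has $k\ge1$ chords, and let $y=2^rx$ on these chords. We say that $y$ has *precision* $p$ if its entries are multiples of $2^{-p}$.

Put $p_0=\lceil\log k\rceil+5$. First round each $y_e$ up or down to a multiple of $2^{-p_0}$, using the sign of $\hat c_e$ to avoid increasing the cost. This change has discrepancy at most $k2^{-p_0}\le1/32$.

While the precision $p$ exceeds 20, put $b=\lfloor p/3\rfloor$ and apply Lemma 3 to $2^{p-b}y$. This *pass* lowers the precision to $p-b$. It takes $O(k)$ time, since $2^b\le2^{p_0}=O(k)$. The change in $y$ has discrepancy at most
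$$2^b\cdot2^{-(p-b)}\le2^{-p/3}.$$

There are $O(\log p_0)$ passes, and they start at distinct precisions. Their total discrepancy is at most
$$\sum_{p\ge21}2^{-p/3}<\frac1{16}. \tag{3}$$

The whole change in $y$ therefore has discrepancy below $1/8$. After treating all ranks, we update the tree edges once. Lemma 1 shows that the result is prepared. ∎

### 3.3 Rounding a Prepared Vector

**Lemma 5.** From a prepared vector we can compute, in $O(m\log\log n)$ time, a $0/1$ vector with the same net outflows and no greater cost.

The difficulty is that the costs may force a long cycle of small values to double at many consecutive levels. We will treat such a cycle as a single object.

At level $i$ we make one move, with a circulation that is

- $\pm2^{-i}$ on every non-dormant odd edge;
- zero on all other non-dormant edges and on dormant chords;
- at most $6\cdot2^{-i}$ in absolute value on dormant tree edges.

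Afterwards all chords, and hence all edges, are multiples of $2^{-(i-1)}$. While a tree edge of rank $r$ is dormant, it changes by at most $6\cdot2^{-r-20}$ in total. By (2), Observation 1 applies to every edge. After level 1 we therefore have the required $0/1$ vector. It remains to construct the moves quickly.

#### 3.3.1 Processing one level

Fix a level $i$. A non-dormant edge is *active* if its value is nonzero, and *dead* otherwise. A *zone* is a connected component of the forest of dormant tree edges, possibly a single vertex.

By (1), a dormant chord has both ends in one zone. So the values of the active edges, summed with signs over their ends in a zone, give the net outflow of that zone, which is an integer. In particular, each zone contains an even number of ends of odd active edges.

Call a zone *thin* if it contains exactly two ends of active edges, and both belong to old edges. Joining old active edges at thin zones divides them into maximal sequences, open or closed, which we call *old chains*. Each young active edge is a chain by itself.

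If $i\ge2$, one of the two ends in a thin zone is a head and the other is a tail. Otherwise the net outflow of the zone would be $\pm2^{1-i}$, which is not an integer. Thus an old chain is consistently directed, and a move either doubles all its edges or makes them all zero.

Let $\Psi_i$ be the number of chains at the start of level $i$, and let $\nu_i$ be the number of young edges. Then $\sum_i\nu_i\le22m$.

**Constructing the move.** In each zone that is not thin, list the ends of odd chains in a preorder of the tree of the zone. Divide the list into consecutive groups of 4 or 6 ends. If the list has only two ends, they form one group.

Regard the groups as vertices and the open odd chains as edges. All degrees are even, so this graph decomposes into simple cycles in linear time. We allow loops and pairs of parallel edges as cycles, and count each closed chain as a further cycle of length one.

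Orient each cycle and send $2^{-i}$ units along it. Complete the flow inside each zone along its tree. Every group is balanced, and the ends in a subtree form a range that splits at most two groups. Each split group contributes at most $3\cdot2^{-i}$. Hence a dormant tree edge carries at most $6\cdot2^{-i}$, as required.

**Choosing the orientations.** A group of size two lies in a zone that contains an end of a young edge. So there are at most $\Psi_i/2+2\nu_i$ groups, and each cycle has at most
$$\ell=\Psi_i/2+2\nu_i+1$$
chains.

For $i\ge2$, call an old chain positive if the circulation increases it, and negative otherwise. Orient the cycles one at a time, always opposing the current difference between the numbers of positive and negative chains. This difference stays at most $\ell$ in absolute value. There are at least $\Psi_i-\nu_i$ old chains. Consequently, for either sign of the move, at least
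$$\frac{\Psi_i-\nu_i-\ell}{2}=\frac{\Psi_i}{4}-\frac{3\nu_i+1}{2}$$
chains disappear. At level 1, any orientations will do.

**Counting chains.** An edge that stops being dormant at level $i-1$ has both ends in one zone of level $i$. It creates one new chain and breaks at most one junction of an existing chain. All other junctions of surviving chains remain thin zones. Therefore
$$\Psi_{i-1}\le\tfrac34\Psi_i+\tfrac12(3\nu_i+1)+2\nu_{i-1}.$$
Since $\Psi_H\le\nu_H$, summing gives
$$\sum_i\Psi_i=O(m+H)=O(m). \tag{4}$$

#### 3.3.2 Processing an interval of levels

We cannot afford to traverse the zones and chains at every level. Instead we divide the levels recursively and shrink the graph for each interval, in the manner of Eppstein's offline spanning tree algorithm [6].

Let $I$ be an interval of levels whose first (highest) level is $h$. An edge is *special* if it is young at some level of $I$. There are at most $\nu_I=\sum_{i\in I}\nu_i$ special edges.

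At the start of level $h$, let $G_I$ be the graph without the dead edges and without the chords that are dormant throughout $I$. Every move made during $I$ is a circulation in $G_I$. An edge of $G_I$ that is not special is either old, or is a tree edge that is dormant throughout $I$. We call edges of the latter kind *soft*.

**The kernel.** Mark the endpoints of the special edges of $G_I$. Repeatedly delete unmarked vertices of degree at most one. Then suppress unmarked vertices of degree two, leaving a single loop for any component that is an unmarked cycle. The result is the *kernel* $K_I$, and we call its edges *links*.

A circulation in $G_I$ is zero on the deleted edges and constant along each link. It is therefore the same thing as a circulation in $K_I$. Each link stores the signed cost of its path. A special edge is a link by itself, and stores its rank and value. A link that contains old edges stores one of them, with its direction and value.

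No old edge is deleted in forming $K_I$. Such an edge would be a bridge of $G_I$. One side of this bridge would be a union of zones with net outflow $\pm2^{-h}$, which is impossible. It follows that consecutive old edges on a link meet in a thin zone. They belong to one chain and, at levels above 1, die together.

**Size.** The cycle space of $G_I$ has dimension at most $\nu_I+\Psi_h$. To see this, remove the special chords that are still dormant and contract the dormant tree edges. What remains is the graph of active edges on the zones, and removing one edge from each chain makes it acyclic.

The kernel has at most $2\nu_I$ marked vertices. Apart from isolated loops, all its other vertices have degree at least three. Hence
$$|K_I|=O(\nu_I+\Psi_h). \tag{5}$$

**Recursion.** If $I$ has more than one level, split it into two halves and process them in order. To obtain the kernel of a half from $K_I$, delete the links whose stored edge is dead and the chords that stay dormant throughout that half. Then update the marks, and delete and suppress vertices as before. Each recursive call returns the sum of its moves as a circulation on its kernel. We expand this circulation to $K_I$ and update the stored values. Apart from the recursive calls, this takes $O(|K_I|+1)$ time.

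Suppose that $I=\{i\}$. A thin zone has no marked vertex and shrinks to part of a link. Thus the links containing active edges are exactly the chains. The remaining links form one tree for each zone that is not thin and contains an end of an active edge. We construct the move of Section 3.3.1 on these trees. A soft edge inside the link of a chain carries just $2^{-i}$. Constructing the move and evaluating its cost take $O(|K_I|+1)$ time.

The intervals at one depth of the recursion are disjoint. By (4) and (5), they take $O(m)$ time in total. The depth is $O(\log H)=O(\log\log n)$, which proves Lemma 5. Theorem 1 follows from Lemmas 4 and 5. ∎

## 4 Unbiased Rounding

With randomization, we can skip most of the passes of Section 3.2 and avoid the recursion of Section 3.3.

**Theorem 2.** Unbiased flow rounding can be solved in expected $O(m\log\log\log n)$ time. The output is always a rounding of $x$.

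A doubly stochastic matrix is a flow from its rows to its columns, so we obtain the following.

**Corollary 1.** Let $M$ be an $n\times n$ doubly stochastic matrix with $m$ nonzero entries and a common denominator $n^{O(1)}$. In expected $O(m\log\log\log n)$ time we can sample a permutation $\pi$ with $\Pr[\pi(i)=j]=M_{ij}$ for all $i,j$.

### 4.1 Reducing to $O(\log\log n)$ Bits

Consider an arc system with $k$ arcs. As before, put $p_0=\lceil\log k\rceil+5$. Let $L$ be the power of two with $p_0^2\le L<2p_0^2$. We first give a rounding that may be biased. Its construction adapts the network of Knuth's two-way rounding [13].

**Lemma 6.** Given a vector $y$ of precision at most $p_0$, we can find in expected $O(k)$ time an integer vector $Y$ with $\operatorname{disc}(Y-y)\le L+2$.

*Proof.* Write $y=y'+y''$, where the entries of $y'$ are multiples of $1/L$ and $0\le y''_a<1/L$. Lemma 3 rounds $y'$ with discrepancy at most $L$, in $O(k+L)=O(k)$ time. We show how to round $y''$ with discrepancy at most 2.

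Let $\mu=\sum_a y''_a$, which we may assume is positive, and let $N=\lceil\mu\rceil\le k/L+1$. Take two copies of $[0,N]$. On the first, place consecutive intervals of lengths $y''_a$ in the order of the tails. On the second, do the same in the order of the heads. Fill the remainder of both copies with a dummy arc of length $N-\mu$.

Identify the two intervals of each arc by translation, and cut them wherever either one passes an integer. Each arc yields at most three pieces. Every piece lies in one unit cell of each copy. Let $M_{ij}$ be the total length of the pieces in cell $i$ of the first copy and cell $j$ of the second. The matrix $M$ is doubly stochastic and has $O(k)$ nonzero entries, which we collect by radix sorting.

By [10], we find a perfect matching in its support in expected time $O(k+N\log^2N)=O(k)$. Select one piece for each matched pair of cells, and let $Y''_a$ be the number of selected pieces of the arc $a$.

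The tails in any prefix of the order occupy an interval $[0,t]$ of the first copy. Exactly one piece is selected in each cell, so the sum of $Y''$ over these tails lies between $\lfloor t\rfloor$ and $\lceil t\rceil$. The same holds for heads. Thus $\operatorname{disc}(Y''-y'')\le2$. ∎

The next lemma removes the bias without any assumption on the distribution of the matching.

**Lemma 7.** Given a vector $y$ of precision at most $p_0$, we can find in expected $O(k)$ time a random integer vector $Y$ such that $\mathbb E[Y]=y$ and, always, $\operatorname{disc}(Y-y)\le p_0(L+2)$.

*Proof.* While the current vector $u$, initially $y$, is not integral, compute an integer vector $Z$ from $u$ by Lemma 6. Make the move $Z-u$ with a fair coin. The new vector is either $Z$ or $2u-Z$, so the expectation is preserved.

In the first case we stop. In the second case the precision drops by one. There are therefore at most $p_0$ moves, each of discrepancy at most $L+2$. Each move ends the process with probability at least $1/2$, so the expected time is $O(k)$. ∎

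We now modify the proof of Lemma 4. For each rank, we do the following.

1. Round each entry of $y$ to an adjacent multiple of $2^{-p_0}$, with the probabilities that preserve its expectation. These rational probabilities can be realized exactly in expected constant time by rejection sampling. The discrepancy is at most $1/32$.
2. Put $p_1=\lceil\log(32p_0(L+2))\rceil=O(\log\log n)$. If $p_1<p_0$, apply Lemma 7 to $2^{p_1}y$. The precision of $y$ becomes $p_1$, with discrepancy at most $1/32$.
3. Run the passes of Lemma 4 with fair coins. Only $O(\log p_1)=O(\log\log\log n)$ passes are needed. By (3), their discrepancy is below $1/16$.

The total discrepancy is at most $1/8$. By Lemma 1, we obtain a prepared vector in expected $O(m\log\log\log n)$ time. Its expectation is $x$, because every step preserves the expectations of the chords and the tree values are affine functions of the chord values.

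### 4.2 Rounding a Prepared Vector in Linear Time

**Lemma 8.** A prepared vector can be rounded without bias in expected $O(m)$ time.

*Proof.* We simulate bit-by-bit Euler rounding [3, 5] while storing only the chord values. At level $i$, we keep the ends of the non-dormant nonzero chords in preorder. This list is maintained by removing the chords that become zero and merging in those of rank $i-20$.

Let $B_i$ be the set of odd chords, all of which are in the list. Using the sorted order and lowest common ancestor queries, build the subtree of $T$ spanned by their ends, with unbranched paths compressed. This takes $O(|B_i|)$ time. Process this tree from the leaves upward. At each node, pair up the ends located there or passed up by its children, and pass at most one end to its parent.

This pairs all the ends by edge-disjoint tree paths. A tree edge $f$ lies on one of these paths exactly when $V_f$ contains an odd number of the ends. That happens exactly when an odd number of odd chords cross $f$, which is exactly when $f$ is odd.

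The chords of $B_i$ and the paths form edge-disjoint closed walks. Orient each walk and send $2^{-i}$ units along it. Make this move with a fair coin. Every odd edge changes by $\pm2^{-i}$ and no other edge changes. All values stay in $[0,1]$, become multiples of $2^{-(i-1)}$, and keep their expectations.

Only the pairing is needed to update the chords, so we never traverse the paths. The tree values are computed once, after level 1.

A level takes time proportional to the length of the list, plus a constant. A chord is young for at most 22 levels. Once it is old, Observation 1 shows that it becomes zero with probability $1/2$ at each level. It is therefore in the list for at most 24 levels in expectation. The total expected time is $O(m+H)=O(m)$. ∎

Theorem 2 follows from Section 4.1 and Lemma 8. ∎

## 5 Linear Time for Non-Sparse Graphs

When there are many more edges than vertices, the bootstrapping can stop after a constant number of passes.

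**Theorem 3.** Fix $\epsilon>0$. If $m\ge n^{1+\epsilon}$, costed rounding takes deterministic $O(m)$ time. If $m\ge n\log^{1+\epsilon}n$, unbiased rounding takes expected $O(m)$ time.

*Proof.* For costed rounding, put $p=\max\{20,\lfloor\frac\epsilon2\log n\rfloor\}$ and run the procedure of Lemma 4. For unbiased rounding, put $p=\max\{20,\lfloor\frac\epsilon2\log\log n\rfloor\}$ and run the procedure of Section 4.1. Stop the passes for a rank as soon as its precision is at most $p$.

The passes start at precision $O(\log n)$ in the first case and $O(\log\log n)$ in the second. So in both cases there are $O(1)$ passes, and the time is $O(m)$, in expectation for the unbiased version. Update the tree edges. By Lemma 1, the bounds (2) hold.

Each chord value now has the form $j/2^s$, with $j\le2^{p+2}$ and $s=O(\log n)$. There are $q=O(2^p\log n)$ fractions of this form in $[0,1)$, and they are closed under doubling modulo 1. Classify the chords by their exact value $\phi$, and process the classes in decreasing order of denominator.

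Leave a class unchanged if it has fewer than $4n$ chords. Otherwise, divide its $k$ chords into two halves. In each half take a spanning forest and, working from the leaves upward, set aside forest edges so that all remaining degrees are even. At most $n-1$ edges are set aside from each half, and at least $k/4$ remain.

Decompose the remaining edges of each half into cycles and orient the cycles. This gives a circulation with entries $\pm1$. As in Lemma 2, negate these circulations if necessary so that the first has at least half its entries positive and the second at least half negative. Make the move given by their sum times $\min\{\phi,1-\phi\}$.

This move does not change $T$ and keeps all values in $[0,1]$. For either sign, at least $k/8$ chords become integral. The other chords used in the move join the class $2\phi\bmod1$. The move takes $O(k)$ time, so all classes together take $O(m+q)$ time.

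At most $4n$ fractional chords are left in each class. Including the tree edges, $O(nq)$ fractional edges remain. This is $O(n^{1+\epsilon/2}\log n)$ in the costed case and $O(n\log^{1+\epsilon/2}n)$ in the unbiased case. Theorem 1 or Theorem 2, respectively, rounds them within the claimed $O(m)$ bound. ∎

## 6 Conclusions

Exact flow rounding does not need a logarithmic factor per edge when the numbers fit in machine words. Unbiased rounding takes linear time once the average degree is at least $\log^{1+\epsilon}n$, and costed rounding does so once it is at least $n^\epsilon$.

We have not obtained linear time on the sparsest graphs, where factors of $\log\log\log n$ and $\log\log n$ remain. We also leave open whether these bounds extend to real inputs, and whether unbiased rounding at this speed can guarantee negative correlation between edges at a common vertex.
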